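\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TCl}{T_{\mathrm{Cl}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Minimal Lagrangian tori and the deltoid]
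{A short proof of the uniqueness of embedded minimal Lagrangian tori in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53D12, 53C24}
\keywords{Minimal Lagrangian tori, Clifford torus, maximum principle, deltoid}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo, Ma and Yin that, up to
congruence, the Clifford torus is the only embedded minimal Lagrangian
torus in $\CP^2$. The proof applies the maximum principle once, with
the dilates of a deltoid as barriers.
\end{abstract}

\maketitle

\section{Introduction}

Embeddedness can single out one minimal surface from a large family of
immersed ones. The model result is the Lawson conjecture, proved by
Brendle \cite{Brendle}: the round three-sphere contains only one
embedded minimal torus up to congruence.

The same question arises for minimal Lagrangian surfaces in $\CP^2$.
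Here too there are many immersed tori
\cite{CastroUrbano,Haskins,CarberryMcIntosh}, the simplest being the
Clifford torus
\[
 \TCl=\bigl\{[z_0:z_1:z_2]\in\CP^2:|z_0|=|z_1|=|z_2|\bigr\}.
\]
A conjecture of Oh \cite[p.~482]{Oh} predicts that a closed embedded
example must be congruent to $\TCl$ or to $\mathbb{RP}^2$. A closed
connected orientable embedded Lagrangian surface in $\CP^2$ is
necessarily a torus, and this case was recently settled by Luo, Ma
and Yin.

\begin{theorem}[Luo--Ma--Yin \cite{LMY}]\label{thm:main}
The image of every smooth minimal Lagrangian embedding
$f:T^2\to\CP^2$ equals $A(\TCl)$ for some $A\in\PU(3)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We first recall
the original one. Locally, $f$ has a horizontal lift to $\Sph^5$ whose
moving frame lies in $\SU(3)$. The Hermitian product
$a=\ip{F_1(x)}{F_2(y)}$ of two such lifts is determined by $(x,y)$ up
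to a cube root of unity. The main estimate of \cite{LMY} is
\begin{equation}\label{eq:LMY}
 \frac{1-3|a|^2+2\Re(a^3)}{(1-|a|^2)^2}\geq\frac34\qquad(x\neq y).
\end{equation}
It is obtained by a two-point maximum principle, a method that goes
back to \cite{Huisken,Andrews,Brendle} among others. Letting $y\to x$
shows that the Gauss curvature is nonnegative, so the torus is flat.

Besides a Hessian identity, the proof of \eqref{eq:LMY} in \cite{LMY}
has three ingredients. The quotient is extended across the diagonal by
a uniform Taylor expansion \cite[Lemma~2.2]{LMY}. Its positivity is
established by a separate maximum principle on a three-sheeted
covering \cite[Lemma~3.2 and Proposition~3.3]{LMY}. Finally, the sign
of the Hessian at a minimum is found by a long polynomial computation
\cite[Lemma~3.4]{LMY}.

Our proof needs none of these three steps. Geometrically,
\eqref{eq:LMY} says that $a$ lies on or inside the deltoid
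\[
 \gamma(t)=\tfrac13\bigl(2e^{2it}+e^{-4it}\bigr),
\]
whose cusps are the cube roots of unity. We write $a=r\gamma(t)$ and
maximize the dilation factor $r$. This is a continuous function of
$(x,y)$, equal to $1$ on the diagonal. If its maximum exceeds $1$,
then the cusps of $r\gamma$ lie outside the unit disk, so the maximum
occurs on a smooth arc. There a sum of two second derivatives of $r$
is a positive multiple of
\[
 (r-1)\bigl(3+3r-4r\sin^23t\bigr).
\]
This is positive because $|a|<1$, and we have a contradiction.

We owe to \cite{LMY} the idea of studying $a$, the statement of the
sharp estimate, the normal form and test vectors in
Lemma~\ref{lem:frames}, and the route from the estimate to flatness.
What is new is the use of dilated deltoids as barriers, and with it
the proof of Proposition~\ref{prop:sharp}. No result of \cite{LMY} is
assumed: everything is derived below from the standard equations of
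submanifold geometry.

Section~\ref{sec:lifts} introduces the lifts and the coordinates
$(r,t)$. Section~\ref{sec:two-point} shows that $r\leq1$, and
Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}.

\section{Horizontal lifts and the deltoid}\label{sec:lifts}

This section collects the standard local facts about minimal
Lagrangian surfaces and defines polar coordinates adapted to the
deltoid.

Put $\ip zw=\sum_\alpha\bar z_\alpha w_\alpha$ on $\C^3$ and
$\zeta=e^{2\pi i/3}$. The Fubini--Study metric $g$ is scaled so that
the Hopf map $\Sph^5\to\CP^2$ is a Riemannian submersion. The
horizontal space at $z$ is $\{w:\ip zw=0\}$, and Lagrangian planes in
$\CP^2$ have sectional curvature $1$.

Consider an oriented surface $L$ and a minimal Lagrangian immersion
$f:L\to\CP^2$, and give $L$ the induced metric. If $B$ is the second
fundamental form, then $C(X,Y,Z)=g(B(X,Y),JZ)$ is totally symmetric
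because $f$ is Lagrangian, and trace-free because $f$ is minimal. The
Codazzi equation says that $\nabla C$ is also totally symmetric; see
\cite{ChenOgiue} for these basic equations.

At a given point, let $c$ be the maximum of $C(v,v,v)$ over unit
vectors, and choose an orthonormal basis with $C(e_1,e_1,e_1)=c$.
Maximality gives $C(e_1,e_1,e_2)=0$, so that
$B(e_1,e_1)=-B(e_2,e_2)=cJe_1$ and $B(e_1,e_2)=-cJe_2$. By the Gauss
equation, the curvature of $L$ is
\begin{equation}\label{eq:gauss}
 K=1-2\max_{|v|=1}C(v,v,v)^2.
\end{equation}

\begin{lemma}\label{lem:lift}
Over any connected and simply connected open subset of $L$, the map
$f$ has a horizontal lift $F$ to $\Sph^5$ such that
\[
 (F,E_1,E_2)\in\SU(3),\qquad E_k=dF(e_k),
\]
for all positive orthonormal bases $(e_1,e_2)$. This lift is unique up
to a factor $\zeta^j$, and
\begin{equation}\label{eq:structure}
 \Hess F(X,Y)=-g(X,Y)F+i\sum_{k=1}^2C(X,Y,e_k)E_k,
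 \qquad \Delta F=-2F.
\end{equation}
\end{lemma}

We call such a lift \emph{normalized}.

\begin{proof}
The curvature of the Hopf connection is a multiple of the K\"ahler
form, which vanishes on $L$. So horizontal lifts exist, and any two
differ by a constant unit factor. For such a lift $\ip F{E_k}=0$, and
$\ip{E_j}{E_k}=\delta_{jk}$ since $f$ is isometric and Lagrangian.
Thus $(F,E_1,E_2)$ is unitary.

Differentiating $\ip F{dF}=0$ gives $\ip F{\Hess F(X,Y)}=-g(X,Y)$.
The horizontal part of $\Hess F(X,Y)$ is the lift of $B(X,Y)$, as the
Hopf map is a Riemannian submersion. This proves the first formula in
\eqref{eq:structure}, and the second is its trace.

The unit complex number $\Theta=\det(F,E_1,E_2)$ does not depend on
the positive orthonormal basis. In a frame that is parallel at the
point considered,
\[
 \Theta^{-1}d\Theta(X)=\ip F{dF(X)}+\sum_k\ip{E_k}{\Hess F(X,e_k)}
 =i\sum_kC(X,e_k,e_k)=0.
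\]
Hence $\Theta$ is constant. The lift $uF$ is normalized exactly when
$u^3\Theta=1$.
\end{proof}

We turn to the deltoid. Its parametrization can be rewritten as
\begin{equation}\label{eq:gamma}
 \gamma(t)=e^{-it}\Bigl(\cos3t+\frac i3\sin3t\Bigr),
 \qquad\text{whence}\qquad
 \gamma'(t)=-\frac83\,e^{-it}\sin3t.
\end{equation}
In particular $\gamma(0)=1$ and $\gamma(t+\pi/3)=\zeta\gamma(t)$. With
$\sigma=\sin3t$, we read off
\begin{equation}\label{eq:gamma-data}
 |\gamma|^2=1-\frac89\sigma^2,\qquad
 \Im(e^{it}\gamma)=\frac\sigma3,\qquad
 \Im(e^{it}\gamma')=0,\qquad
 \Im(e^{it}\gamma'')=\frac{8\sigma}3.
\end{equation}

\begin{lemma}\label{lem:polar}
The map $(r,t)\mapsto r\gamma(t)$ is a homeomorphism from
$(0,\infty)\times\R/\pi\Z$ onto $\C\setminus\{0\}$, and a local
diffeomorphism wherever $\sin3t\neq0$. The function
$\rho:\C\to[0,\infty)$ given by
\[
 \rho(r\gamma(t))=r,\qquad\rho(0)=0,
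\]
is continuous and satisfies $\rho(\zeta z)=\rho(z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, $\Im(\bar\gamma\gamma')=\frac89\sigma^2$. So the
Jacobian of the map is $\frac89r\sigma^2$, and $\arg\gamma$ is strictly
increasing. It increases by $2\pi$ on $[0,\pi]$, because
$e^{-2it}\gamma(t)=\frac13(2+e^{-6it})$ stays in the right half-plane.
Thus $\gamma/|\gamma|:\R/\pi\Z\to\Sph^1$ is a homeomorphism, which
gives the first assertion. Continuity of $\rho$ at $0$ follows from
$|\gamma|\geq\frac13$, and its invariance from
$\gamma(t+\pi/3)=\zeta\gamma(t)$.
\end{proof}

\section{The two-point inequality}\label{sec:two-point}

Given normalized lifts $F_1$ and $F_2$ near points $p$ and $q$ of $L$,
we set
\[
 a(x,y)=\ip{F_1(x)}{F_2(y)}.
\]
Our aim is to show that $\rho(a)\leq1$ when $L$ is closed and embedded.
We first compute two derivatives of $a$, for the product metric, at a
point where $da$ has rank one. The computation is taken from the proof
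of \cite[Lemma~3.1]{LMY}.

\begin{lemma}\label{lem:frames}
Assume that at $(p,q)$ we have $|a|<1$ and that $da$ takes values in a
real line $\tau\R$, where $|\tau|=1$. Then there are tangent vectors
$W_1,W_2$ at $(p,q)$ with
\begin{equation}\label{eq:frames}
 \sum_{j=1}^2|da(W_j)|^2=4(1-|a|^2),\qquad
 \sum_{j=1}^2\Im\bigl(\bar\tau\Hess a(W_j,W_j)\bigr)
 =2\Im(\bar\tau^3)-2\Im(\bar\tau a).
\end{equation}
\end{lemma}

\begin{proof}
For positive orthonormal bases $(e_1,e_2)$ at $p$ and $(v_1,v_2)$ at
$q$, form the matrix
\[
 U=(U_{jk})_{j,k=0}^2
 =\bigl(F_1,dF_1(e_1),dF_1(e_2)\bigr)^*
  \bigl(F_2,dF_2(v_1),dF_2(v_2)\bigr)\in\SU(3).
\]
Its entries are $U_{00}=a$ and, for $j,k\in\{1,2\}$,
\[
 U_{j0}=da(e_j,0),\qquad U_{0k}=da(0,v_k),\qquad
 U_{jk}=\Hess a\bigl((e_j,0),(0,v_k)\bigr).
\]
The vectors $\bar\tau(U_{10},U_{20})$ and $\bar\tau(U_{01},U_{02})$ are
real by hypothesis, and both have length $b=\sqrt{1-|a|^2}>0$. After
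rotating the two bases, we may therefore assume that
\[
 U=\begin{pmatrix}
   a&b\tau&0\\ b\tau&U_{11}&U_{12}\\ 0&U_{21}&U_{22}
   \end{pmatrix}.
\]
The first column is orthogonal to the other two, so
$U_{11}=-\bar a\tau^2$ and $U_{12}=0$. Then $1=\det U=-\tau^2U_{22}$,
so $U_{22}=-\bar\tau^2$.

Take $W_1=(e_1,v_1)$ and $W_2=(e_2,-v_2)$. Then $da(W_1)=2b\tau$ and
$da(W_2)=0$, which gives the first identity. Since $\Delta F_1=-2F_1$
and $\Delta F_2=-2F_2$,
\[
 \sum_j\Hess a(W_j,W_j)=-4a+2U_{11}-2U_{22}
 =-4a-2\bar a\tau^2+2\bar\tau^2.
\]
Multiplying by $\bar\tau$ and taking imaginary parts gives the second.
\end{proof}

\begin{proposition}\label{prop:sharp}
If $L$ is closed and $f$ is an embedding, then $\rho(a)\leq1$ on
$L\times L$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:polar}, $r=\rho(a)$ does not
depend on the normalized lifts and is continuous on $L\times L$.
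Suppose that its maximum, attained at $(p,q)$, exceeds $1$. On the
diagonal $r=\rho(1)=1$, so $p\neq q$. As $f$ is injective, the unit
vectors $F_1(p)$ and $F_2(q)$ are not proportional, and hence
$|a(p,q)|<1$.

After multiplying $F_2$ by a power of $\zeta$, we have
$a(p,q)=r\gamma(t)$ with $0\leq t<\pi/3$. Here $t\neq0$, since
otherwise $|a|=r>1$. Thus $\sigma=\sin3t>0$. By Lemma~\ref{lem:polar},
the equation $a=r\gamma(t)$ defines $r$ and $t$ as smooth functions
near $(p,q)$.

From now on we evaluate at $(p,q)$. Since $dr=0$ there,
\[
 da=r\gamma'\,dt,\qquad
 \Hess a=\gamma\Hess r+r\gamma'\Hess t+r\gamma''\,dt\otimes dt.
\]
The first formula and \eqref{eq:gamma} show that $da$ takes values in
$e^{-it}\R$ and that $|da(W)|=\frac83r\sigma|dt(W)|$ for every tangent
vector $W$. The second formula and \eqref{eq:gamma-data} then give
\[
 \Im\bigl(e^{it}\Hess a(W,W)\bigr)
 =\frac\sigma3\Hess r(W,W)+\frac{3}{8r\sigma}|da(W)|^2.
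\]
We sum this over the vectors $W_1,W_2$ of Lemma~\ref{lem:frames}, with
$\tau=e^{-it}$. Using
\[
 \Im(\bar\tau^3)=\sigma,\qquad
 \Im(\bar\tau a)=\frac{r\sigma}3,\qquad
 |a|^2=r^2-\frac89r^2\sigma^2,
\]
we obtain
\begin{equation}\label{eq:key}
 \begin{aligned}
 \frac\sigma3\sum_{j=1}^2\Hess r(W_j,W_j)
 &=2\sigma-\frac{2r\sigma}3
   -\frac{3}{2r\sigma}\Bigl(1-r^2+\frac89r^2\sigma^2\Bigr)\\
 &=\frac{r-1}{2r\sigma}\bigl(3+3r-4r\sigma^2\bigr).
 \end{aligned}
\end{equation}
Now $r\sigma=3\Im(\bar\tau a)\leq3|a|<3$ and $0<\sigma\leq1$, so
\[
 4r\sigma^2\leq r\sigma+3r<3+3r.
\]
Since $r>1$, the right-hand side of \eqref{eq:key} is positive. This is
impossible at a maximum of $r$.
\end{proof}

\begin{remark}[The Clifford torus and the deltoid]
The following facts explain the choice of $\gamma$; they are not used
in the proof. As observed in \cite[Remark~3.6]{LMY}, on the Clifford
torus $a=\frac13\tr\Lambda$, where $\Lambda$ ranges over the diagonal
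matrices in $\SU(3)$. It is classical that the traces of $\SU(3)$ fill
the region bounded by the deltoid $3\gamma$; see
\cite[Section~3]{Garibaldi}. The boundary comes from the eigenvalues
$e^{2it},e^{2it},e^{-4it}$. So Proposition~\ref{prop:sharp} says that
every value of $a$ on a closed oriented embedded surface already
occurs on $\TCl$. The region $\{\rho\leq1\}$ has the Cartesian
description $1-6|a|^2+8\Re(a^3)-3|a|^4\geq0$, which is \eqref{eq:LMY}
with denominators cleared.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:rigidity}

When $y$ is close to $x$, Proposition~\ref{prop:sharp} confines
$a(x,y)$ to a cusp of the deltoid. The width of this cusp bounds the
cubic form; compare \cite[Lemma~4.1]{LMY}.

\begin{lemma}\label{lem:curvature}
If $L$ is closed and $f$ is an embedding, then $K\geq0$.
\end{lemma}

\begin{proof}
Let $v\in T_xL$ be a unit vector and $c=C(v,v,v)$. By \eqref{eq:gauss},
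it suffices to show that $c^2\leq\frac12$. Let $F(s)$ be the
restriction of a normalized lift to the geodesic $\exp_x(sv)$. We have
$\ip F{F'}=0$, and \eqref{eq:structure} gives $\ip F{F''}=-1$ for all
small $s$. Differentiating the latter and using \eqref{eq:structure}
again, we find $\ip F{F'''}=-\ip{F'}{F''}=-ic$ at $s=0$. Hence
\[
 a(s):=\ip{F(0)}{F(s)}=1-\frac{s^2}2-\frac{ic}6s^3+O(s^4),
\]
whereas
\[
 \gamma(t)=1-4t^2+\frac{8i}3t^3+O(t^4).
\]
By Lemma~\ref{lem:polar} we can write $a(s)=r\gamma(t)$ with
$(r,t)\to(1,0)$ as $s\to0$. Proposition~\ref{prop:sharp} gives
$r\leq1$, so $\Re a(s)\leq\Re\gamma(t)$ for small $s$. Therefore
\[
 \limsup_{s\to0}\frac{t^2}{s^2}\leq\frac18.
\]
The imaginary part of $a(s)=r\gamma(t)$ gives
$c=-16\lim_{s\to0}(t/s)^3$. Thus $c^2\leq16^2/8^3=\frac12$.
\end{proof}

The flat case is classical \cite{Yau,NaitohTakeuchi}. We include a
proof for completeness.

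\begin{proposition}\label{prop:flat}
If $L$ is a torus and $K\equiv0$, then $f(L)=A(\TCl)$ for some
$A\in\PU(3)$.
\end{proposition}

\begin{proof}
The universal cover of $L$ is the Euclidean plane. In Euclidean
coordinates the components of $C$ are bounded, and the symmetry of
$\nabla C$ gives $\Delta C_{jkl}=\partial_j\partial_k\sum_mC_{mml}=0$.
So these components are constant.

Let $F$ be a normalized lift on $\R^2$ and put
$\mathcal F=(F,\partial_1F,\partial_2F)$. By \eqref{eq:structure}, the
matrices $M_j=\mathcal F^{-1}\partial_j\mathcal F\in\mathfrak{su}(3)$
are constant. They commute, by equality of mixed partial derivatives,
and their first columns are linearly independent. Hence they span the
Lie algebra of a maximal torus of $\SU(3)$. Since
$\mathcal F(x)=\mathcal F(0)\exp(x_1M_1+x_2M_2)$, the set $F(\R^2)$ is
the orbit of $z=F(0)$ under a conjugate of this torus. After a unitary
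change of coordinates, it is the orbit under the diagonal torus.
Horizontality now says that $\sum\theta_\alpha|z_\alpha|^2=0$ for all
real $\theta_\alpha$ with $\sum\theta_\alpha=0$. Thus
$|z_0|=|z_1|=|z_2|$, and the orbit projects onto $\TCl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orient $L=T^2$. Its curvature is nonnegative by
Lemma~\ref{lem:curvature} and has integral zero by the Gauss--Bonnet
theorem. So $K\equiv0$, and Proposition~\ref{prop:flat} applies.
\end{proof}

\end{document}
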